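\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmrk}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Sp}{\mathbb{S}^2}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\spt}{spt}

\title{The bend Fr\'eedericksz transition for nematic liquid crystals\\ with a small twist constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study ground states of a nematic liquid crystal between two parallel plates, that is, minimizers of
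\[
\int_\Omega\Big\{K_1(\dive n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+h^2(1-n_1^2)\Big\}\,dx
\]
among all $n:\Omega\to\Sp$, where $\Omega$ is a laterally periodic slab of unit thickness and $h$ is a magnetic field. For homeotropic anchoring, the classical theory places the Fr\'eedericksz transition at $h^2=\pi^2K_3$. We prove that as $K_2\to0$ the uniform state ceases to be the ground state at a value of $h^2$ of exact order $K_2^{1/4}$, and that the transition is then discontinuous. If $K_3\ge4K_1$, the minimal energy per unit area at any field $h>0$ is $4\sqrt{K_1}\,h\tanh\big(h/(4\sqrt{K_1})\big)$ plus a term of exact order $K_2^{1/4}$. In a hybrid cell the one-dimensional profile is never minimizing for small $K_2$, and at zero field the minimal energy tends to $4K_1$ if and only if $K_3\ge9K_1$. The lower bounds use entropies adapted to splay and bend, together with a sharp interpolation inequality for unit vector fields.
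\end{abstract}

\section{Introduction}

When a nematic liquid crystal is held between two plates and a magnetic field is applied across the direction that the plates prefer, the sample stays uniform until the field reaches a critical strength. The onset of distortion, known as the Fr\'eedericksz transition, is a standard means of measuring the splay, twist and bend constants \cite{dGP,V}. Its classical theory assumes that the director depends only on the distance to the plates. Whether the states found in this way minimize the three-dimensional energy is a separate question, about which little is known when the elastic constants differ. The question is most pressing when twist is cheap, as in chromonic materials, whose twist constant is about an order of magnitude below the other two \cite{Z}. Here we answer it for two standard cells in the limit of a small twist constant.

Let $\T=\R^2/(\Lambda_1\Z\times\Lambda_2\Z)$ with $\Lambda_1,\Lambda_2\ge1$, let $\Omega=\T\times(0,1)$, and write $z=x_3$. For positive constants $K_1,K_2,K_3$ and for $h\ge0$ we minimize
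\begin{equation}\label{energy}
F(n):=\frac1{|\T|}\int_\Omega\Big\{K_1(\dive n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+h^2(1-n_1^2)\Big\}\,dx
\end{equation}
over $n\in H^1(\Omega;\Sp)$. In the \emph{homeotropic cell} we require $n=e_3$ on both plates. In the \emph{hybrid cell} we require $n=e_1$ at $z=0$ and $n=e_3$ at $z=1$.

Two reductions of this problem are well understood. For $n=(\sin\theta(z),0,\cos\theta(z))$ the energy becomes
\begin{equation}\label{oneD}
\int_0^1\Big\{(K_1\sin^2\theta+K_3\cos^2\theta)\,\theta'^2+h^2\cos^2\theta\Big\}\,dz,\tag{1D}
\end{equation}
in which $K_2$ does not appear. In the homeotropic cell, $\theta\equiv0$ minimizes \eqref{oneD} exactly when $h\le h_F:=\pi\sqrt{K_3}$. The same value marks the loss of linear stability under three-dimensional perturbations; see \cite{CL,Da,V} for stability analyses of Fr\'eedericksz transitions. The other reduction is the one-constant approximation, where the elastic energy is the Dirichlet integral and global minimality of one-dimensional states can be proved \cite{Be,DSZ}. In particular, Bedford \cite{Be} finds the optimal one-dimensional state of the hybrid cell for arbitrary constants, and shows that it is optimal among all competitors when the constants agree. The corresponding question for pure twists is discussed in \cite{Ba}.

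Let $h_*$ be the largest field for which $n\equiv e_3$ is a global minimizer in the homeotropic cell. Comparison with the two reductions gives
\begin{equation}\label{known}
\pi^2\min\{K_1,K_2,K_3\}\le h_*^2\le\pi^2K_3,
\end{equation}
and we know of no earlier result that decides the order of $h_*$ for small $K_2$. Several departures from the classical picture are known in the physics literature. Lonberg and Meyer \cite{LM} found that with planar anchoring a small twist constant lowers the threshold through a periodic linear instability. No such instability exists in the homeotropic cell. Stripes in strongly bent samples were observed in \cite{CT} and have been explained as an instability of an already distorted state \cite{AHJ,CC}. The bend transition can also be discontinuous in an electric field, because the director acts back on the field \cite{FP}. That mechanism is absent from \eqref{energy}.

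Our main result, Theorem \ref{threshold}, shows that neither side of \eqref{known} has the right order. Whenever $K_2$ is the smallest of the three constants,
\begin{equation}\label{mainintro}
c\,\min\{K_1,K_3\}^{3/4}K_2^{1/4}\le h_*^2\le C\,\max\{K_1,K_3\}^{3/4}K_2^{1/4}
\end{equation}
with absolute constants $c,C>0$. Thus for small $K_2$ the uniform state is only metastable on almost all of the interval $(0,h_F)$. It is beaten by a state containing thin vertical sheets in which $n=e_1$, joined to the surrounding vertical director by twist walls.

The harder half of \eqref{mainintro} is the lower bound, since it has to exclude every three-dimensional alternative to sheets. In Section 3 we prove the interpolation inequality from which it follows, cf.\ Theorem \ref{interp}. The proof starts from an identity showing that $1-n_3^2$ behaves like the density of a two-dimensional varifold, whose first variation along gradient fields is controlled by splay and bend alone. We can then use the logarithmic test function behind the monotonicity formula for surfaces \cite{Al,Si}. We combine the outcome with a Modica--Mortola bound \cite{MM} through a mollification argument of the type used for magnetic domains in \cite{CKO}.

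In Section 4 we build competitors by prescribing their field lines. They lead to a reduced energy for mixtures, and to Theorem \ref{not1d}: for all $K_1$ and $K_3$, minimizers are not one-dimensional once $K_2$ is small, both in the hybrid cell and in the homeotropic cell at any $h>0$.

Section 5 treats the homeotropic cell. After proving \eqref{mainintro} we fix the field, and in Theorem \ref{fixedfield} we find the limit of the minimal energy together with the exact order of the correction. The result holds at every field if $K_3\ge4K_1$, and below an explicit field otherwise. To identify the limit we use the entropy method of Jin and Kohn \cite{JK}. As in \cite{GSV}, the entropy production is absorbed by the elastic terms that survive in the limit; see also \cite{BGLS} for entropies of planar fields with one vanishing constant. The matching construction refines toward the plates, in the manner of Kohn and M\"uller \cite{KM}.

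Section 6 concerns the hybrid cell without a field. A cubic entropy shows in Theorem \ref{hybrid} that the minimal energy tends to $4K_1$ precisely when $K_3\ge9K_1$, whereas every one-dimensional state costs at least $K_3$.

The next section fixes notation and records two identities used throughout.

\section{Preliminaries}

We write $x=(x',z)$ with $x'=(x_1,x_2)$, and likewise $n=(n',n_3)$. For $d>0$ we set
\[
\av{f}_d:=\frac1{|\T|}\int_{\T\times(0,d)}f\,dx,\qquad\av{f}:=\av{f}_1 .
\]
To an $\Sp$-valued field $n$ of class $H^1$ we associate
\[
s:=\dive n,\qquad\tau:=n\cdot\curl n,\qquad b:=(n\cdot\nabla)n=-n\times\curl n,\qquad u:=n_3,\qquad\chi:=1-u^2 .
\]
The elastic part of $F$ is $E(n):=\av{K_1s^2+K_2\tau^2+K_3|b|^2}$.

One has $|\nabla n|^2=s^2+\tau^2+|b|^2+\big[\tr\big((\nabla n)^2\big)-s^2\big]$, and the bracket is a null Lagrangian. In either cell its integral can therefore be computed on the affine function of $z$ with the same boundary values, for which it vanishes. Hence a saddle-splay term would not contribute to \eqref{energy}, and every competitor satisfies
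\begin{equation}\label{dirichlet}
\av{|\nabla n|^2}=\av{s^2+\tau^2+|b|^2}.
\end{equation}
The quantities $s,\tau,b$ converge weakly in $L^2$ when $n$ converges weakly in $H^1$, so minimizers exist by the direct method. We denote the minimal energy by $m(K_2)$. It is nondecreasing in $K_2$, and $m(0+)$ stands for its limit as $K_2\to0$ with the other parameters fixed.

Our entropies are the vector fields $a(z)\varphi(u)\,n$ with $a,\varphi\in C^1$. Their divergence contains no twist:
\begin{equation}\label{entropy}
\dive\big(a(z)\varphi(u)\,n\big)=a'u\,\varphi(u)+a\,\varphi(u)\,s+a\,\varphi'(u)\,b_3 .
\end{equation}
Since $b\perp n$, we also have
\begin{equation}\label{b3}
b_3=b\cdot(e_3-un),\qquad|e_3-un|^2=\chi .
\end{equation}

\section{An interpolation inequality near a homeotropic plate}

The Poincar\'e inequality bounds $\av{\chi}$ by the Dirichlet integral. The next result shows that three quarters of this bound can be supplied by splay and bend. In this section the periods of $\T$ are arbitrary positive numbers and all constants are absolute.

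\begin{thm}\label{interp}
Let $d>0$ and let $n\in H^1(\T\times(0,3d);\Sp)$ satisfy $n=e_3$ on $\{z=0\}$. Then
\begin{equation}\label{interpineq}
\av{1-n_3^2}_d\le C\,d^2\,\av{s^2+|b|^2}_{3d}^{3/4}\,\av{|\nabla n|^2}_{3d}^{1/4}.
\end{equation}
\end{thm}

\begin{proof}
By scaling we may take $d=1$. Put
\[
g:=(s^2+|b|^2)^{1/2},\qquad G:=\av{g^2}_3,\qquad D:=\av{|\nabla n|^2}_3,
\]
so that $G\le4D$. We view $n$ as a periodic function on the slab $S:=\R^2\times(0,3)$, and extend $\chi$ and $g$ by zero to $\R^3$. For a function $f$ we write $f_r(x)$ for its mean over the ball $B_r(x)$.

\medskip\noindent{\bf(a)} \underline{A second order identity.}
For $v\in\R^3$ let $\bar v:=(v_1,v_2,-v_3)$, and consider the matrix field
\[
Q:=\bar n\otimes n+e_3\otimes e_3=\begin{pmatrix}n'\otimes n'&u\,n'\\-u\,(n')^T&\chi\end{pmatrix}.
\]
It vanishes on $\{z=0\}$. Its row-wise divergence is $s\bar n+\bar b$, which has length $g$. Write $(n',0)=\sqrt\chi\,\nu$ with $\nu$ a horizontal unit vector. The off-diagonal blocks cancel in the symmetric part of $Q$, which therefore equals $\chi P$, where
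\[
P:=\nu\otimes\nu+e_3\otimes e_3
\]
is an orthogonal projection of rank two. Let $\Psi$ be smooth on $\overline S$, with $\nabla\Psi=0$ on $\{z=3\}$ and with derivatives decaying exponentially in $x'$. Integrating $Q:\nabla^2\Psi$ by parts gives
\begin{equation}\label{virial}
\int_S\chi\,\tr(P\nabla^2\Psi)\,dx=-\int_S(s\bar n+\bar b)\cdot\nabla\Psi\,dx\le\int_Sg\,|\nabla\Psi|\,dx .
\end{equation}

\medskip\noindent{\bf(b)} \underline{A density bound.}
Fix $r\in(0,\frac12]$ and a point $x^0$ with $0<x^0_3<2$, and write $\xi=x-x^0$. Let $\eta\in C_c^\infty(B_1)$ equal $1$ on $B_{1/2}$, let $\omega(\xi'):=\exp\big(-\frac19\sqrt{1+|\xi'|^2}\big)$, and set
\[
\Psi_1:=\tfrac12\eta(\xi)\log(|\xi|^2+r^2),\qquad\Psi_2:=(3-z)^2\,\omega(\xi').
\]
For $|\xi|<\frac12$ we have
\[
\tr(P\nabla^2\Psi_1)=\frac2{|\xi|^2+r^2}-\frac{2|P\xi|^2}{(|\xi|^2+r^2)^2}\ge\frac{2r^2}{(|\xi|^2+r^2)^2},
\]
while $|\nabla^2\Psi_1|\le C$ for $\frac12\le|\xi|\le1$. The Hessian of $\omega$ is at least $-\omega/9$ times the identity, so on $S$
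\[
\tr(P\nabla^2\Psi_2)\ge2\omega-\tfrac19(3-z)^2\omega\ge\omega .
\]
For a large absolute constant $A$, the function $\Psi:=\Psi_1+A\Psi_2$ thus satisfies on $S$
\[
\tr(P\nabla^2\Psi)\ge\frac1{2r^2}\one_{B_r}(\xi)+\omega(\xi'),\qquad|\nabla\Psi|\le C\,k(\xi),
\]
where
\[
k(\xi):=|\xi|^{-1}\one_{B_1}(\xi)+\omega(\xi')\,\one_{\{|\xi_3|<3\}} .
\]
Moreover $\nabla\Psi=0$ on $\{z=3\}$. With $U:=k*g$, inequality \eqref{virial} becomes
\begin{equation}\label{density}
\frac1{r^2}\int_{B_r(x^0)}\chi\,dx+\int_S\omega(\xi')\,\chi\,dx\le C\,U(x^0).
\end{equation}
Since $k\in L^1(\R^3)$, Young's inequality gives $\av{U^2}_2\le CG$.

\medskip\noindent{\bf(c)} \underline{A correlation bound.}
Let $\tilde\chi:=\chi\one_{\{z<1\}}$. For every $x^0\in S$,
\[
(k*\tilde\chi)(x^0)\le\sum_{j\ge1}2^{j+1}\int_{B_{2^{-j}}(x^0)}\tilde\chi\,dx+C\int_S\omega(\xi')\,\chi\,dx .
\]
The sum vanishes if $x^0_3\ge2$, and otherwise \eqref{density} bounds it by $C\sum_j2^{-j}U(x^0)$. The last integral does not depend on $x^0_3$, and is at most $CU(x^0)$ when $x_3^0<2$. It follows that $\av{(k*\tilde\chi)^2}_3\le C\av{U^2}_2\le CG$. By \eqref{density} we have $r\chi_r\le CU$ for $0<z<1$. As $k$ is even, we obtain
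\begin{equation}\label{corr}
r\av{\chi\,\chi_r}_1\le C\av{\tilde\chi\;(k*g)}_3=C\av{g\;(k*\tilde\chi)}_3\le CG\qquad\text{for }0<r\le\tfrac12 .
\end{equation}

\medskip\noindent{\bf(d)} \underline{Interpolation.}
We integrate \eqref{entropy} over $\T\times(0,3)$ with $a=3-z$ and $\varphi(u)=u^3(1-u)$. There are no boundary terms, because $a(3)=\varphi(1)=0$. On $[-1,1]$ one has $\varphi^2\le2u\varphi$ and $\varphi'^2\chi\le98\,u\varphi$. Hence \eqref{b3} yields $\av{u\varphi}_3\le30\av{g\sqrt{u\varphi}}_3$, that is, $\av{u^4(1-u)}_3\le900\,G$. In particular,
\begin{equation}\label{wallvol}
\av{u^4\chi}_3\le CG .
\end{equation}
Now let $f:=\min\{1,(4\chi-2)_+\}$, which belongs to $H^1$ on $\T\times(-1,3)$. Its gradient is bounded by $8|\nabla n|$ and vanishes outside $\{\frac12\le\chi\le\frac34\}$, a set on which $u^4\chi\ge\frac1{32}$. By \eqref{wallvol} and the Cauchy--Schwarz inequality, $\av{|\nabla f|}_3\le C\sqrt{GD}$. We also have $f\le2\chi$ and $\chi\le f^2+16u^4\chi$. Therefore, by \eqref{corr},
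\[
\av{\chi}_1\le CG+\av{f\,f_r}_1+\av{|f-f_r|}_1\le CG+4\av{\chi\,\chi_r}_1+r\av{|\nabla f|}_3\le C\Big(\frac Gr+r\sqrt{GD}\Big)
\]
for all $r\in(0,\frac12]$. If $G=0$ we are done. Otherwise the choice $r=\frac13(G/D)^{1/4}$ gives \eqref{interpineq}.
\end{proof}

\section{Construction of competitors via field lines and the reduced energy $J$}

All our competitors are independent of $x_1$ and come from one construction. We write $y=x_2$. The idea is to start from the vertical lines of the $(y,z)$-plane, push them together so that gaps open between them, and fill the gaps with $n=e_1$.

The data are a smooth angle $\theta(z)$ and, for $j$ in a finite set, smooth functions $\delta_j,\gamma_j:[0,1]\to[0,1]$ and numbers $\ell_j,w_j>0$. We assume that
\[
\rho:=1-\sum_j\delta_j>0,\qquad\gamma_j=1\ \text{on }\spt\delta_j,\qquad\Lambda_2/\ell_j\in\Z .
\]
At a homeotropic plate we require that $\theta=0$ and that every $\gamma_j$ vanish nearby. At the planar plate of the hybrid cell we only require $\theta=\pi/2$.

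Let $Z_j$ be the $\ell_j$-periodic function equal to $\ell_j/2-\sigma$ for $0\le\sigma<\ell_j$. The line with label $\sigma\in\R$ is the graph $y=Y(\sigma,z)$, where
\[
Y(\sigma,z):=\sigma+\sum_j\delta_j(z)Z_j(\sigma).
\]
As a function of $\sigma$, $Y$ has slope $\rho(z)$, and the $j$-th term jumps up by $\ell_j\delta_j(z)$ at the points of $\ell_j\Z$. The intervals skipped by the jumps are the \emph{gaps}. They fill the fraction $1-\rho(z)$ of the section at height $z$. The inverse $\sigma(y,z):=\inf\{\sigma:Y(\sigma,z)\ge y\}$ is Lipschitz and is constant across each gap. Off the gaps we have $dy=\rho\,d\sigma$.

A dot will denote the derivative in $z$ at fixed $\sigma$. We put
\[
\beta:=\arctan\dot Y,\qquad\alpha:=\theta+\Big(\frac\pi2-\theta\Big)\max_j\Big\{\gamma_j(z)\Big(1-\frac{\dist(\sigma,\ell_j\Z)}{w_j}\Big)_+\Big\},
\]
and define, with $\sigma=\sigma(y,z)$,
\begin{equation}\label{ansatz}
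n:=(\sin\alpha,\ \cos\alpha\sin\beta,\ \cos\alpha\cos\beta).
\end{equation}
The \emph{wall} $W_j$ is the set of points off the gaps where $\gamma_j(z)>0$ and $\dist(\sigma,\ell_j\Z)<w_j$. It fills at most the fraction $2w_j/\ell_j$ of any horizontal section. Outside the gaps and the walls, $\alpha=\theta$.

\begin{lemma}\label{formulas}
The field \eqref{ansatz} is a Lipschitz competitor and equals $e_1$ in the gaps. Almost everywhere off the gaps,
\begin{align}
s&=\cos\alpha\Big(\frac{\rho'}\rho\cos\beta-\dot\beta\sin\beta\Big)-\dot\alpha\sin\alpha\cos\beta,\label{fs}\\
|b|^2&=\cos^2\alpha\cos^2\beta\,\big(\dot\alpha^2+\dot\beta^2\cos^2\alpha\big),\label{fb}\\
|\nabla n|&\le|\dot\alpha|+|\dot\beta|+\rho^{-1}(1+|\dot Y|)\big(|\partial_\sigma\alpha|+|\rho'|\big).\label{fd}
\end{align}
Furthermore $|\beta|\le|\dot Y|\le\sum_j\ell_j|\delta_j'|$ and $|\dot\beta|\le\sum_j\ell_j|\delta_j''|$.
\end{lemma}

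\begin{proof}
A gap, or a jump of $\beta$, can occur only where $\sigma\in\ell_j\Z$ and $z\in\spt\delta_j$ for some $j$. At such points $\alpha=\pi/2$, so $n=e_1$ whatever the value of $\beta$. Thus $n$ is a continuous and piecewise Lipschitz function of $(\sigma,z)$, and hence a Lipschitz function of $(y,z)$. Periodicity and the boundary conditions follow from the assumptions on the data.

Off the gaps, any function $f$ of $(\sigma,z)$ satisfies $\partial_yf=\rho^{-1}\partial_\sigma f$ and $\partial_zf=\dot f-\dot Y\partial_yf$. Since $\partial_\sigma\dot Y=\rho'$, we have $\partial_y\beta=(\rho'/\rho)\cos^2\beta$. For $v:=(0,\sin\beta,\cos\beta)$ this gives
\[
v\cdot\nabla f=\dot f\cos\beta,\qquad\dive v=\frac{\rho'}\rho\cos\beta-\dot\beta\sin\beta .
\]
Formulas \eqref{fs}--\eqref{fd} now follow from $n=\sin\alpha\,e_1+\cos\alpha\,v$. The last two bounds hold because $|Z_j|\le\ell_j$.
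\end{proof}

We call a pair $(\rho,\theta)\in H^1(0,1)^2$ \emph{admissible} if $0<\rho\le1$ on $[0,1]$, if $(\rho,\theta)=(1,0)$ at each homeotropic plate, and if $\theta=\pi/2$ at a planar plate. Its reduced energy is
\begin{equation}\label{J}
J(\rho,\theta):=\int_0^1\Big\{K_1\frac{\big((\rho\cos\theta)'\big)^2}\rho+K_3\,\rho\cos^2\theta\;\theta'^2+h^2\rho\cos^2\theta\Big\}\,dz .
\end{equation}
For $\rho\equiv1$ this is the classical energy \eqref{oneD}.

\begin{prop}\label{reduced}
In either cell, $m(0+)\le J(\rho,\theta)$ for every admissible pair.
\end{prop}

\begin{proof}
The functional $J$ is continuous on admissible pairs in the $H^1$ norm. We may therefore assume that $\rho$ and $\theta$ are smooth and that $\rho=1$ near each homeotropic plate. Apply the construction with a single index, with $\delta=1-\rho$, a fixed cutoff $\gamma$, a small $\ell$, and $w=\ell^2$. Then $\beta$ and $\dot\beta$ are $O(\ell)$, and $\dot\alpha$ is bounded uniformly in $\ell$. The gaps carry no energy. In the wall, which has volume $O(\ell)$, both $s$ and $b$ are bounded. On the remaining set, \eqref{fs} and \eqref{fb} give
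\[
s=\frac{(\rho\cos\theta)'}\rho+O(\ell),\qquad|b|^2=\cos^2\theta\;\theta'^2+O(\ell),\qquad1-n_1^2=\cos^2\theta,
\]
and this set fills the fraction $\rho(z)+O(\ell)$ of each section. Hence $F(n)=J(\rho,\theta)+O(\ell)+K_2\av{\tau^2}$. We let $K_2\to0$ and then $\ell\to0$.
\end{proof}

A first consequence is that opening gaps next to a homeotropic plate always lowers the energy.

\begin{thm}\label{not1d}
Let $K_1,K_3>0$. Consider the hybrid cell with $h\ge0$, or the homeotropic cell with $h>0$. For all sufficiently small $K_2$, no minimizer of $F$ depends on $z$ alone.
\end{thm}

\begin{proof}
Let $\theta_*$ minimize $J(1,\cdot)$ under the boundary conditions of the cell. It is a smooth solution on $[0,1]$ of the Euler--Lagrange equation of \eqref{oneD}. If $n=n(z)$ is a competitor, then its polar angle $\theta=\arccos n_3$ lies in $H^1$ and satisfies $|\theta'|\le|\partial_zn|$. Since $s=\partial_zu$, $b=u\,\partial_zn$ and $1-n_1^2\ge u^2$, we get $F(n)\ge J(1,\theta)\ge J(1,\theta_*)$ for every $K_2$. It is therefore enough to show that $m(0+)<J(1,\theta_*)$.

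Set $u_*=\cos\theta_*$. For $0\le\phi\in C_c^\infty(0,1)$, an integration by parts gives
\[
\frac d{dt}\Big|_{t=0}J(1-t\phi,\theta_*)=\int_0^1\phi\,\Big\{2K_1u_*u_*''+K_1(u_*')^2-K_3u_*^2(\theta_*')^2-h^2u_*^2\Big\}\,dz .
\]
At $z=1$ the expression in braces equals $-(2K_1+K_3)\theta_*'(1)^2-h^2$. This is negative if $h>0$. It is also negative in the hybrid cell, because $\theta_*'(1)=0$ would force $\theta_*\equiv0$ by uniqueness for the initial value problem. We choose $\phi\not\equiv0$ supported near $z=1$ and apply Proposition \ref{reduced} with a small $t>0$.
\end{proof}

\section{Results for the homeotropic cell}

In this section $n=e_3$ on both plates.

\subsection{The critical field}

Since $F(n)-F(e_3)=E(n)-h^2\av{n_1^2}$, the uniform state is a minimizer exactly when $h\le h_*$, where
\begin{equation}\label{hstar}
h_*^2=\inf\Big\{\frac{E(n)}{\av{n_1^2}}:\ n_1\not\equiv0\Big\}.
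\end{equation}
For $h<h_*$ it is the only minimizer. Recall that $h_F=\pi\sqrt{K_3}$.

\begin{thm}\label{threshold}
{\rm(i)} There are absolute constants $c,C>0$ such that for $0<K_2\le\min\{K_1,K_3\}$,
\begin{equation}\label{law}
c\,\min\{K_1,K_3\}^{3/4}K_2^{1/4}\le h_*^2\le C\,\max\{K_1,K_3\}^{3/4}K_2^{1/4}.
\end{equation}
In particular, $h_*<h_F$ when $K_2$ is small.

\noindent{\rm(ii)} For every $h<h_F$, the state $e_3$ is a strict local minimizer of $F$ in the $L^2$ topology.

\noindent{\rm(iii)} If $h_*<h_F$, then the transition is discontinuous. Namely, a nonuniform minimizer coexists with $e_3$ at $h=h_*$, and there are $h_1>h_*$ and $\eta>0$ such that every minimizer satisfies $\av{n_1^2}\ge\eta$ when $h_*<h\le h_1$.
\end{thm}

\begin{proof}
{\bf(i)} Extend a competitor by $e_3$ to $1<z<3$ and apply Theorem \ref{interp} with $d=1$. Using \eqref{dirichlet}, we find
\[
\av{n_1^2}\le\av\chi\le C\Big(\frac{E(n)}{\min\{K_1,K_3\}}\Big)^{3/4}\Big(\frac{E(n)}{K_2}\Big)^{1/4},
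\]
which is the lower bound.

For the upper bound, let $K=\max\{K_1,K_3\}$ and $t=(K_2/K)^{1/4}\le1$. Fix a nonzero $\phi\in C_c^\infty(0,1)$ with $0\le\phi\le\frac12$, and a cutoff $\gamma\in C_c^\infty(0,1)$ equal to $1$ on $\spt\phi$. We use \eqref{ansatz} with a single index and
\[
\theta=0,\qquad\delta=t\phi,\qquad\ell=\Lambda_2/\lceil\Lambda_2\rceil\in[\tfrac12,1],\qquad w=t^2 .
\]
Then $|\rho'|+|\dot Y|+|\dot\beta|\le Ct$. The wall $W$ satisfies $\av{\one_W}\le Ct^2$, and we have $|\dot\alpha|\le C\one_W$ and $|\partial_\sigma\alpha|\le Ct^{-2}\one_W$. Lemma \ref{formulas} gives
\begin{equation}\label{lens}
\av{s^2+|b|^2}\le Ct^2,\qquad\av{|\nabla n|^2}\le Ct^{-2},\qquad\av{n_1^2}\ge\int_0^1\delta\,dz\ge ct .
\end{equation}
Thus $E(n)\le C(Kt^2+K_2t^{-2})=2CKt^2$, and $h_*^2\le CKt$.

\medskip\noindent{\bf(ii)} We claim that for each $h_1<h_F$ there is $\eta>0$ such that
\begin{equation}\label{gap}
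0<\av{n_1^2}<\eta\quad\Longrightarrow\quad E(n)>h_1^2\av{n_1^2}.
\end{equation}
If not, there are competitors $n^i$ with $0<M_i:=\av{(n_1^i)^2}\to0$ and $E(n^i)\le h_1^2M_i$. By \eqref{dirichlet}, $n^i\to e_3$ in $L^2$, and the functions $v^i:=n_1^i/\sqrt{M_i}$ are bounded in $H^1$. A subsequence converges weakly in $H^1$ to a function $v$ that vanishes on the plates and has $\av{v^2}=1$. The functions $b^i_1/\sqrt{M_i}=n^i\cdot\nabla v^i$ converge weakly in $L^2$ to $\partial_zv$. Hence $h_1^2\ge K_3\av{(\partial_zv)^2}\ge\pi^2K_3$, a contradiction. Statement (ii) follows from \eqref{gap}, since $E(n)>0$ for all $n\ne e_3$.

\medskip\noindent{\bf(iii)} Fix $h_1\in(h_*,h_F)$. If $h_*<h\le h_1$, a minimizer satisfies $E(n)<h^2\av{n_1^2}$, so $\av{n_1^2}\ge\eta$ by \eqref{gap}. For the same reason, a minimizing sequence for \eqref{hstar} eventually has $\av{n_1^2}\ge\eta$. It is bounded in $H^1$, and any weak limit attains the infimum. This limit is a nonuniform minimizer of $F$ at $h=h_*$.
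\end{proof}

\begin{rmrk}
Letting $t\to0$ in \eqref{lens} shows that Theorem \ref{interp} is sharp: the exponents $(\frac34,\frac14)$ cannot be replaced by $(1-p,p)$ with $p<\frac14$.
\end{rmrk}

\subsection{The minimal energy at a fixed field}

We now fix $h>0$ and set
\[
\kappa:=\frac h{2\sqrt{K_1}},\qquad\rho_0(z):=\frac{\cosh^2\big(\kappa(z-\frac12)\big)}{\cosh^2(\kappa/2)},\qquad F_0:=4\sqrt{K_1}\,h\tanh\frac\kappa2 .
\]
One checks that $J(\rho_0,0)=F_0$. Note that $F_0<h^2=F(e_3)$, and that $F_0$ does not involve $K_3$.

\begin{thm}\label{fixedfield}
{\rm(i)} Assume that
\begin{equation}\label{H}
(8K_1-K_3)\tanh^2(\kappa/2)<K_3,
\end{equation}
which holds for every $h>0$ if $K_3\ge4K_1$. There are positive constants $c,C,\varepsilon_0$, depending only on $K_1,K_3,h$, such that for $0<K_2<\varepsilon_0$,
\begin{equation}\label{expansion}
cK_2^{1/4}\le m(K_2)-F_0\le CK_2^{1/4}.
\end{equation}
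If $n$ is a minimizer and $q(z)$ is the mean of $n_3^2$ over $\T\times\{z\}$, then
\begin{equation}\label{structure}
\av{n_2^2+n_3^2(1-n_3^2)}\le CK_2^{1/4},\qquad\|q-\rho_0\|_{L^\infty}\le CK_2^{1/8},\qquad cK_2^{-3/4}\le\av{\tau^2}\le CK_2^{-3/4}.
\end{equation}

\noindent{\rm(ii)} If $K_3<4K_1$, then $m(0+)<F_0$ for all sufficiently large $h$.
\end{thm}

According to \eqref{structure}, minimizers are close to mixtures of the directions $\pm e_3$ and $\pm e_1$, with the vertical phase filling the fraction $\rho_0(z)$ at height $z$.

\begin{proof}
In Steps 1--3 we assume \eqref{H}, constants depend only on $K_1,K_3,h$, and $K_2$ is small.

\medskip\noindent{\bf1.} \underline{An identity for the excess energy.}
The function
\[
a:=K_1\rho_0'/\rho_0=\sqrt{K_1}\,h\tanh\big(\kappa(z-\tfrac12)\big)
\]
satisfies $2a'+a^2/K_1=h^2$ and $2\big(a(1)-a(0)\big)=F_0$. Integrating \eqref{entropy} with $\varphi(u)=u|u|$, we find for every competitor that
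\[
F_0=\av{2a'|u|^3+2a\,u|u|\,s+4a|u|\,b_3}.
\]
We subtract this from $F(n)$ and complete the squares with the help of \eqref{b3}. The excess $X:=F(n)-F_0$ is then
\begin{equation}\label{excess}
X=\av{K_1\Big(s-\frac{a\,u|u|}{K_1}\Big)^2+K_3\Big|b-\frac{2a|u|}{K_3}(e_3-un)\Big|^2+K_2\tau^2+h^2n_2^2+V},
\end{equation}
where
\[
V=h^2u^2-2a'|u|^3-\frac{a^2u^4}{K_1}-\frac{4a^2u^2\chi}{K_3}
=u^2(1-|u|)\Big[h^2+\frac{a^2|u|}{K_1}-\frac{4a^2(1+|u|)}{K_3}\Big].
\]
The bracket is affine in $|u|$. Evaluating it at $|u|=0$ and $|u|=1$, we see that it is at least
\[
h^2-a^2\max\Big\{\frac1{K_1},\ \frac8{K_3}-\frac1{K_1}\Big\}.
\]
Since $a^2\le K_1h^2\tanh^2(\kappa/2)$, condition \eqref{H} bounds this below by a positive constant. Consequently
\begin{equation}\label{V}
c\,u^2\chi\le V\le C\,u^2\chi .
\end{equation}

\medskip\noindent{\bf2.} \underline{The upper bound.}
Let $\varepsilon:=K_2^{1/4}$ and $\zeta(z):=z(1-z)$. Choose $0\le\phi\in C_c^\infty(\frac12,2)$ with $\sum_{j\in\Z}\phi(2^{-j}t)=1$ for all $t>0$, and a cutoff $\gamma\in C_c^\infty(\frac14,4)$ equal to $1$ on $[\frac12,2]$. For those $j\ge0$ with $z_j:=2^j\varepsilon\le1$ we set
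\[
\delta_j:=(1-\rho_0)\,\phi(\zeta/z_j),\qquad\gamma_j:=\gamma(\zeta/z_j),\qquad w_j:=\varepsilon^2z_j,
\]
and we pick $\ell_j\in[\frac12\,2^{j/3}\varepsilon,\ 2^{j/3}\varepsilon]$ with $\Lambda_2/\ell_j\in\Z$. Let $n$ be given by \eqref{ansatz} with $\theta=0$.

We have $\rho\ge\rho_0$, with equality where $\zeta\ge\varepsilon$. The sets $I_j:=\spt\gamma_j$ have length at most $Cz_j$ and bounded overlap. Since $1-\rho_0\le C\zeta$, we also have $|\delta_j'|\le C$ and $|\delta_j''|\le C/z_j$. Hence $|\rho'|\le C$, and off the gaps
\[
|\dot Y|+|\dot\beta|\le C\sum_j\frac{\ell_j}{z_j}\one_{I_j}\le C,\qquad|\dot\alpha|\le C\sum_j\frac{\one_{W_j}}{z_j},\qquad|\partial_\sigma\alpha|\le C\sum_j\frac{\one_{W_j}}{w_j}.
\]
The integrand in \eqref{excess} vanishes in the gaps. Outside the gaps and the walls we have $\alpha=0$, so that $n_2^2=\chi\le\dot Y^2$ and $|b|\le|\dot\beta|$, while \eqref{fs} gives
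\[
\Big|s-\frac{a\,u|u|}{K_1}\Big|\le\Big|\frac{\rho'}\rho-\frac{\rho_0'}{\rho_0}\Big|+C\big(|\dot Y|+|\dot\beta|\big).
\]
In the walls we use Lemma \ref{formulas} and the relation $K_2w_j^{-2}=z_j^{-2}\ge1$. Altogether the integrand is at most
\[
C\Big(K_2+\one_{\{\zeta<\varepsilon\}}+\sum_j\frac{\ell_j^2}{z_j^2}\one_{I_j}+\sum_j\frac{\one_{W_j}}{z_j^2}\Big).
\]
As $\av{\one_{W_j}}\le Cz_jw_j/\ell_j$, we conclude that
\[
X\le C\varepsilon+C\sum_j\Big(\frac{\ell_j^2}{z_j}+\frac{\varepsilon^2}{\ell_j}\Big)\le C\varepsilon\sum_{j\ge0}2^{-j/3}\le CK_2^{1/4}.
\]

\medskip\noindent{\bf3.} \underline{The lower bound.}
Let $n$ be a minimizer, so that $0\le X\le CK_2^{1/4}$ by Steps 1 and 2. The first bound in \eqref{structure} and the upper bound on $\av{\tau^2}$ follow from \eqref{excess} and \eqref{V}. So does
\begin{equation}\label{close}
\av{\big(s-a\,u|u|/K_1\big)^2+|b|^2+u^2\chi}\le CX .
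\end{equation}
Since $\dive(un)=us+b_3$, the derivative $q'(z)$ is the horizontal mean of $us+b_3$. Using \eqref{close} and $0\le u^2-|u|^3\le|u|\sqrt\chi$, we obtain
\[
\int_0^1\Big(q'-\frac{\rho_0'}{\rho_0}\,q\Big)^2dz\le CX .
\]
We have $q(0)=\rho_0(0)=1$, so integrating $(q/\rho_0)'$ gives
\begin{equation}\label{q}
|q(z)-\rho_0(z)|\le C\sqrt{zX}.
\end{equation}
This proves the second bound in \eqref{structure}.

Now $1-\rho_0(z)\ge cz$ on $(0,\frac12)$. Hence \eqref{q} implies $\av\chi_d\ge cd^2-Cd^{3/2}\sqrt X$ for $d\le\frac13$. Take $d:=A(X+K_2)$ with a large constant $A$. Then $d\le CK_2^{1/4}\le\frac13$ and $\av\chi_d\ge cd^2$. On the other hand, \eqref{close} shows that $\av{s^2+|b|^2}_{3d}\le C(d+X)\le Cd$. Theorem \ref{interp} therefore gives
\[
\av{|\nabla n|^2}\ge c\,d^{-3}\ge cK_2^{-3/4}.
\]
Since $\av{s^2+|b|^2}\le C$, identity \eqref{dirichlet} yields $\av{\tau^2}\ge cK_2^{-3/4}$ for small $K_2$. Finally $X\ge K_2\av{\tau^2}\ge cK_2^{1/4}$, which completes the proof of (i).

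\medskip\noindent{\bf4.} \underline{Proof of (ii).}
Let $R:=\sqrt{\rho_0}$ and $\phi\in C_c^\infty(0,1)$. Since $\rho_0<1$ on $\spt\phi$, the pair $\theta=t\phi$, $\rho=\rho_0/\cos\theta$ is admissible for small $t$. Its energy is
\begin{align*}
J(\rho,\theta)&=\int_0^1\cos\theta\,\big\{4K_1(R'^2+\kappa^2R^2)+K_3R^2\theta'^2\big\}\,dz\\
&=F_0+t^2\int_0^1\big\{K_3R^2\phi'^2-2K_1(R'^2+\kappa^2R^2)\phi^2\big\}\,dz+O(t^4).
\end{align*}
Take $\phi(z)=e^{\kappa z}\psi(\kappa z)$ with a fixed $\psi\in C_c^\infty(0,\infty)$. As $\kappa\to\infty$, the function $\xi\mapsto R(\xi/\kappa)$ tends to $e^{-\xi}$ locally in $C^1$. The coefficient of $t^2$, divided by $\kappa$, therefore tends to
\[
\int_0^\infty\big\{K_3\psi'^2+(K_3-4K_1)\psi^2\big\}\,d\xi .
\]
If $K_3<4K_1$, this is negative for a slowly varying $\psi$, and Proposition \ref{reduced} gives (ii).
\end{proof}

\begin{rmrk}
For a material of negative anisotropy in a vertical field, the last term of \eqref{energy} is replaced by $h^2n_3^2$. Estimates \eqref{law} and \eqref{expansion} remain valid. Indeed, the change can only lower the energy of our competitors, and the proofs of the lower bounds use only the part $h^2n_3^2$ of the field energy.
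\end{rmrk}

\section{Results for the hybrid cell}

We now take $n=e_1$ at $z=0$, $n=e_3$ at $z=1$, and $h=0$. The least energy of a one-dimensional state is
\[
\Big(\int_0^{\pi/2}\sqrt{K_1\sin^2\theta+K_3\cos^2\theta}\;d\theta\Big)^2\ge K_3 ,
\]
and the proof of Theorem \ref{not1d} shows that $m(0+)$ is always strictly smaller. In fact $m(0+)$ stays bounded as $K_3$ grows, and it becomes constant at a finite value of $K_3$.

\begin{thm}\label{hybrid}
If $K_3\ge9K_1$, then $m(0+)=4K_1$. If $K_3<9K_1$, then $m(0+)<4K_1$.
\end{thm}

\begin{proof}
Throughout, $\mu>0$ is a small parameter and $C$ depends only on $K_1$ and $K_3$.

\medskip\noindent{\bf1.} Suppose that $K_3\ge9K_1$. We integrate \eqref{entropy} with $\varphi(u)=u^3$ and $a=2K_1/(z+\mu)$, so that $2a'=-a^2/K_1$. By \eqref{b3} and Young's inequality, every competitor satisfies
\[
\frac{4K_1}{1+\mu}=\av{2a'u^4+2a\,u^3s+6a\,u^2b_3}\le E(n)-\Big(\frac1{K_1}-\frac9{K_3}\Big)\av{a^2u^4\chi}\le E(n).
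\]
Hence $m(K_2)\ge4K_1$ for every $K_2$. Conversely, the pair $\rho=\max\{z,\mu\}^2$, $\theta=\frac\pi2(1-z/\mu)_+$ is admissible and has $J\le4K_1+C\mu$. Proposition \ref{reduced} gives $m(0+)=4K_1$.

\medskip\noindent{\bf2.} Suppose that $K_3<9K_1$. For a function $t(z)$, put $\theta=\arctan t$ and $\rho=z^2(1+t^2)^2$. The integrand of \eqref{J} then equals
\begin{equation}\label{front}
\frac{K_1\big(2(1+t^2)+3zt\,t'\big)^2+K_3z^2t'^2}{1+t^2}=4K_1+K_1(2t+3zt')^2-(9K_1-K_3)\frac{z^2t'^2}{1+t^2}.
\end{equation}
We choose $t=\mu(z^{-2/3}-1)$ on $[\mu^6,1]$. Then $(\rho,\theta)=(1,0)$ at $z=1$. Also $zt^2=\mu^2z^{-1/3}(1-z^{2/3})^2\le1-z$ on this interval, so $0<\rho\le1$. We have
\[
2t+3zt'=-2\mu,\qquad z^2t'^2=\tfrac49\mu^2z^{-4/3},
\]
and $1+t^2\le2\mu^2z^{-4/3}$ for $z\le\mu^{3/2}$. The integral of \eqref{front} over $[\mu^6,1]$ is therefore at most
\[
4K_1+4K_1\mu^2-\tfrac29(9K_1-K_3)(\mu^{3/2}-\mu^6).
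\]

It remains to meet the condition at the planar plate. At $z=\mu^6$ we have $0<\frac\pi2-\theta\le2\mu^3$. Attach on the left an interval of length $\mu^3$, on which $\rho$ is constant and $\theta$ is affine with value $\pi/2$ at the left endpoint. This adds at most $C\mu^3$ to the integral. Rescaling the whole interval to $[0,1]$ multiplies the integral by $1+\mu^3-\mu^6$ and produces an admissible pair with
\[
J(\rho,\theta)\le4K_1+C\mu^2-\tfrac29(9K_1-K_3)\,\mu^{3/2}.
\]
For small $\mu$ the right-hand side is less than $4K_1$, and Proposition \ref{reduced} finishes the proof.
\end{proof}

We end with three questions that our arguments leave open.

\medskip\noindent\textbf{Question 1:} For which elastic constants is $h_*=h_F$? We have not optimized the constants in \eqref{law}, so our results do not decide whether $h_*<h_F$ for the values measured in \cite{Z}.

\medskip\noindent\textbf{Question 2:} Is $m(0+)=\inf J$ for all $K_1$, $K_3$ and $h$? We have shown this for the homeotropic cell under \eqref{H}, and for the hybrid cell when $h=0$ and $K_3\ge9K_1$.

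\medskip\noindent\textbf{Question 3:} Are minimizers independent of $x_1$, as all our competitors are?

\end{document}
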